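# Reproducing kernel Hilbert spaces, designs and the convergence of Gaussian kriging

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which continuous functions are recovered by noise-free kriging with the Gaussian kernel in dimension $d\ge2$. The predictors converge for every dense design if and only if the function belongs to the reproducing kernel Hilbert space. For any other function, even a non-zero constant, every countable dense set can be ordered so that the predictors are unbounded at almost every point. This solves, for the Gaussian kernel and continuous functions, a problem of Vazquez and Bect. We also show that the predictors converge for every quasi-uniform design if and only if the function is entire of order at most two. In contrast, for a class of analytic kernels with exponential spectral tails, polynomials are recovered from every dense design although they lie outside the Hilbert space.

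## 1 Introduction

### 1.1 Main results

Let $X\subset\mathbb R^d$ be a compact convex set with non-empty interior, and let $K$ be a strictly positive definite kernel on $X$ with reproducing kernel Hilbert space (RKHS) $H(K)$. A *design* is a sequence $x_1,x_2,\dots$ of distinct points of $X$. Exact observations of a function $f$ on $X_N=\{x_1,\dots,x_N\}$ give the kriging predictor and the kriging variance
$$\mu_N(x)=b_N(x)^\top K_N^{-1}F_N,\qquad C_N(x,x)=K(x,x)-b_N(x)^\top K_N^{-1}b_N(x),$$
where $K_N=(K(x_i,x_j))_{i,j\le N}$, $b_N(x)=(K(x_i,x))_{i\le N}$ and $F_N=(f(x_i))_{i\le N}$. Unless stated otherwise, $K$ is the Gaussian kernel
$$K(x,x')=\exp\{-\lambda|x-x'|^2\}\quad\text{with fixed }\lambda>0 .$$

It is classical that $\mu_N\to f$ uniformly if $f\in H(K)$ and the design is dense. However, $H(K)$ is very small. Minh (2010) proved that it contains no non-zero polynomial, and Dette and Zhigljavsky (2021) excluded polynomials for a large class of kernels by means of the moment problem. Their motivation was that kriging should behave in an essentially different way outside $H(K)$. This paper determines exactly how convergence depends on membership of $H(K)$.

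We say that the predictors *diverge* if $\limsup_{N\to\infty}|\mu_N(x)|=\infty$ for almost every $x\in X$.

**Theorem 1.1.** *Let $d\ge2$ and let $f$ be continuous on $X$. If $f\notin H(K)$, then every countable dense subset of $X$ can be enumerated so that the predictors diverge. Consequently, $\mu_N\to f$ for every dense design if and only if $f\in H(K)$.*

The next result concerns space-filling designs. For a finite set $D\subset X$ put
$$h(D)=\max_{x\in X}\operatorname{dist}(x,D),\qquad q(D)=\min\{|x-x'|:x,x'\in D,\ x\ne x'\},$$
and call $h(D)/q(D)$ the *mesh ratio*. A design is *quasi-uniform* if the mesh ratios of the sets $X_N$, $N\ge2$, are bounded. An entire function $F$ on $\mathbb C^d$ has *order at most two* if, for every $\varepsilon>0$, $\log|F(z)|\le|z|^{2+\varepsilon}$ for all large $|z|$.

**Theorem 1.2.** *Let $d\ge2$ and let $f$ be continuous on $X$.*

*(a) If $f$ is the restriction of an entire function of order at most two, then for every quasi-uniform design and all large $N$,*
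$$\max_{x\in X}|f(x)-\mu_N(x)|\le\exp\{-cN^{1/d}\log N\}.$$
*Here $c>0$ depends only on $X$, $\lambda$ and the bound on the mesh ratios.*

*(b) Otherwise there is a quasi-uniform design for which the predictors diverge.*

**Corollary 1.1.** *Let $d\ge2$.*

*(a) For every non-zero polynomial the predictors diverge for some dense design, and they converge for all quasi-uniform designs.*

*(b) With probability one, the same two statements hold for the sample path of a centred Gaussian process with covariance $K$.*

### 1.2 Implications and related results

Vazquez and Bect (2010, Problem 2) asked for a description of the class $\mathcal G$ of functions for which kriging is consistent whenever the kriging variance tends to zero, whatever the design. They observed that $H(K)\subset\mathcal G$. Theorem 1.1 shows that for the Gaussian kernel and $d\ge2$ the class $\mathcal G$ contains no other continuous function; see Section 3.2.

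The closest earlier result is univariate, and its conclusion is the opposite one. Yarotsky (2013) proved that Gaussian interpolants on an interval converge for *every* sequence of distinct nodes if $f$ is analytic in a sufficiently large complex neighbourhood. In particular, all entire functions are recovered. Functions with nearby singularities can exhibit a Runge phenomenon (Platte and Driscoll, 2005; Platte, 2011). Theorem 1.2 shows that in higher dimensions the absence of singularities gives no protection, even for space-filling designs. For example, let $f$ be the exponential of the cube of the first coordinate, on a square. Yarotsky's theorem gives convergence on regular product grids, but the predictors diverge for some other quasi-uniform design.

For kernels of finite smoothness, convergence outside $H(K)$ is known as escaping the native space; see Narcowich, Ward and Wendland (2006) and Ehring, Vogel and Haasdonk (2025). For the multivariate Gaussian kernel the standard error bounds, which go back to Madych and Nelson (1992), assume $f\in H(K)$. Karvonen and Oates (2026) discuss other drawbacks of this kernel, including its behaviour for designs contained in the zero set of a polynomial. We are not aware of an earlier necessary and sufficient condition for convergence in either of our two settings.

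Dette and Zhigljavsky (2021, Section 5) found numerically that kernels with light spectral tails approximate functions outside $H(K)$ poorly. For the Gaussian kernel and $d\ge2$, Theorem 1.1 confirms this in a strong form when the design is unrestricted. Theorem 1.2 shows that for polynomials and quasi-uniform designs the effect disappears asymptotically.

### 1.3 A sufficient condition for the recovery of polynomials

Theorem 1.1 does not follow from analyticity of the kernel, nor from determinacy of its moment problem. Let $K(x,x')=\int e^{i(x-x')\cdot t}\varphi(t)\,dt$ with an even, positive, smooth spectral density such that
$$|\partial^\alpha\varphi(t)|\le C_\alpha\,\varphi(t)\quad\text{for all }t\in\mathbb R^d\text{ and all multi-indices }\alpha. \tag{1.1}$$

**Theorem 1.3.** *Let $d\ge1$ and assume (1.1). For every polynomial $f$ there is a constant $C$ such that*
$$|f(x)-\mu_N(x)|\le C\sqrt{C_N(x,x)}$$
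*for every design, every $N$ and every $x\in X$.*

Two examples satisfying (1.1) are:

- **(E.1)** the product of the univariate kernels $\operatorname{sech}(x-x')$, whose spectral densities are $\frac12\operatorname{sech}(\pi t/2)$;
- **(E.2)** the isotropic kernel with spectral density proportional to $\exp\{-\sqrt{1+|t|^2}\}$.

Both spectral densities decay exponentially, so $H(K)$ contains no non-zero polynomial (Dette and Zhigljavsky, 2021; Karvonen, 2021). Nevertheless, polynomials satisfy the same error bound as the elements of $H(K)$. The Gaussian density violates (1.1) because $\nabla\log\varphi$ is unbounded.

### 1.4 Main steps in the proofs and structure of the paper

Section 2 proves Theorems 1.1 and 1.2. After polynomial estimates in Section 2.1, we show in Section 2.2 that the absence of a divergent design implies a uniform stability property. In Section 2.3 we place many points on a line and one further point extremely close to it. Stability for these designs forces $f$ to be entire of order at most two.

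The idea behind Theorem 1.1 is that observations on the set $\{f=w\}$, where $w\in H(K)$, cannot distinguish $f$ from $w$. Kriging then returns $w$ unless a non-zero element of $H(K)$ vanishes on that set. If $f\in H(K)$, then $f-w$ is such an element. We show that otherwise, in a suitable limiting model, there is none. Sections 2.4 and 2.5 construct this model from coalescing designs, Section 2.6 carries out the argument, and Section 2.7 completes the proofs.

Coalescing nodes and the Fock inner product are familiar from least interpolation (de Boor and Ron, 1990; Schaback, 2005). The growth of the Fock norm under multiplication, which we use twice, underlies the work of Newman and Shapiro (1966). The proof of Theorem 1.2(a) follows the scheme of Narcowich, Ward and Wendland (2006), with polynomials in place of band-limited functions.

Section 3 contains the proofs of Theorem 1.3 and Corollary 1.1, and a discussion.

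## 2 Polynomial approximation, perturbed designs and proofs of the main results

Throughout this section $d\ge2$ and $f$ is continuous. We write $\|u\|_E=\sup_E|u|$, $|E|$ for Lebesgue measure, and $\mathcal P_k$ for the polynomials of total degree at most $k$. Constants may change from line to line.

### 2.1 The Fock space and polynomial estimates

After a dilation and a translation, $\lambda=1/2$ and the origin is an interior point of $X$. Put $e_\alpha(x)=x^\alpha/\sqrt{\alpha!}$ and write power series as $u=\sum u_\alpha e_\alpha$. The Fock space $\mathcal F$ consists of the real series with $\|u\|^2=\sum u_\alpha^2<\infty$. Its reproducing kernel is $E_x(x')=e^{x\cdot x'}$, and $H(K)=\{e^{-|x|^2/2}u:u\in\mathcal F\}$. Put
$$g(x)=e^{|x|^2/2}f(x).$$

For a finite set $D\subset X$, let $S_Dg$ be the element of $\mathcal F$ of least norm that interpolates $g$ on $D$. The kriging predictor based on $D$ is $\mu_D=e^{-|x|^2/2}S_Dg$. Let $R_D$ be the reproducing kernel of $\{u\in\mathcal F:u|_D=0\}$, and put $P_D(x)=R_D(x,x)^{1/2}$. Then $|u-S_Du|\le\|u\|P_D$ for $u\in\mathcal F$, and for disjoint finite sets $D,D'$,
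$$S_{D\cup D'}g=S_Dg+R_D(\cdot,D')R_D(D',D')^{-1}(g-S_Dg)(D'). \tag{2.1}$$

We use two published inequalities.

- **The Remez inequality** (Brudnyi and Ganzburg, 1973). If $B\subset\mathbb R^d$ is a convex body, $E\subset B$ and $|E|\ge\kappa|B|$, then $\|p\|_B\le(4d/\kappa)^k\|p\|_E$ for $p\in\mathcal P_k$. This includes $d=1$.
- **The Madych–Nelson inequality** (1992, Lemma 1). There is a constant $C_d$ with the following property. If a cube $Q$ is divided into $n^d$ equal subcubes, $n\ge C_d(k+1)$, and each subcube contains a point of $D$, then $\|p\|_Q\le C_d^{k+1}\|p\|_D$ for $p\in\mathcal P_k$.

Let $T_ku$ be the Taylor polynomial of $u$ of degree $k$ at the origin.

**Lemma 2.1.** *There is $C=C(X)$ such that the following hold for $k\ge1$, $p\in\mathcal P_k$ and $u\in\mathcal F$.*

*(a) The monomial coefficients of $p$ are at most $C^k\|p\|_X$ in modulus, and $\|p\|\le C^k\sqrt{k!}\,\|p\|_X$.*

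*(b) $\|u-T_ku\|_X\le C^k\|u\|/\sqrt{k!}$. Directional derivatives of $u$ of order $k$ are bounded on $X$ by $C^k\sqrt{k!}\,\|u\|$.*

*(c) If $E\subset X$ and $|E|\ge\kappa|X|$, then $\|T_ku\|_X+\|u\|_X\le(C/\kappa)^k\big(\|u\|_E+\|u\|/\sqrt{k!}\big)$.*

**Proof.** For (a), expand $p$ in tensor Chebyshev polynomials on a cube in $X$. The first part of (b) is the Cauchy–Schwarz inequality. The second follows from $|u(z)|\le\|u\|e^{|z|^2/2}$ and Cauchy's estimate on a circle of radius $\sqrt k$. For (c), apply the Remez inequality to $T_ku$ and use (b). $\square$

**Lemma 2.2.** *There are constants $C,c>0$, depending only on $X$, with the following properties.*

*(a) If $n\ge1$ and $q(D)\ge1/n$, then any data on $D$ bounded by $1$ are interpolated by a polynomial $p$ of degree at most $Cn$ with $\|p\|_X\le3$.*

*(b) If $n$ is large and $h(D)\le1/n$, then $\|P_D\|_X\le n^{-cn}$.*

**Proof.** (a) Let $r=\operatorname{diam}X$ and let $\mathrm{Ch}_m$ be the Chebyshev polynomial of odd degree $m$. For $z\in[-r,r]^d$ put
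$$\Lambda(z)=\prod_{i=1}^d\Big(\frac{\mathrm{Ch}_m(z_i/r)}{mz_i/r}\Big)^2\le\prod_{i=1}^d\min\Big\{1,\frac{r^2}{m^2z_i^2}\Big\}.$$
This is a non-negative polynomial with $\Lambda(0)=1$. Given $x\in X$, tile $\mathbb R^d$ by cubes of side $1/(2n\sqrt d)$, one of them centred at $x$. Each cube contains at most one point of $D$. The points $x'\in D$ outside the central cube therefore contribute at most $(1+Cn^2/m^2)^d-1$ to $\sum_{x'}\Lambda(x-x')$. Choose $m$ of order $n$ so that this is at most $1/2$. By a Neumann series, the data are interpolated by $\sum_{x'}c_{x'}\Lambda(\cdot-x')$ with $|c_{x'}|\le2$.

(b) Let $\|u\|=1$ and $u|_D=0$. Then $\|T_ku\|_D\le C^k/\sqrt{k!}$. Take $k$ to be a small multiple of $n$. The Madych–Nelson inequality on a cube in $X$, the Remez inequality and Lemma 2.1(b) give $\|u\|_X\le C^k/\sqrt{k!}$. $\square$

For $0\le b\le1/2$ we say that $g$ has property $(\mathrm A_b)$ if there are a constant $C$ and polynomials $p_k\in\mathcal P_k$ such that
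$$\|g-p_k\|_X\le C^kk^{-bk},\qquad k\ge1. \tag{2.2}$$
Property $(\mathrm A_0)$ always holds. Applying Lemma 2.1(a) to the differences $p_j-p_{j-1}$ shows that (2.2) implies
$$\|p_k\|\le C^kk^{(1/2-b)k}. \tag{2.3}$$

For $b>0$, the same telescoping series extends $g$ to an entire function bounded by $\exp\{C(1+|z|)^{1/b}\}$. Conversely, this bound and Cauchy's estimates on the radius $k^b$ give (2.2). Hence *$f$ is the restriction of an entire function of order at most two if and only if $(\mathrm A_b)$ holds for all $b<1/2$.*

### 2.2 Stability and divergent designs

Let $1<\gamma\le\infty$. We call $f$ *$\gamma$-stable* if there are a finite set $D_0\subset X$ and numbers $M,\kappa>0$ such that
$$\big|\{x\in X:|S_Dg(x)|\le M\}\big|\ge\kappa|X| \tag{2.4}$$
for every finite $D$ with $D_0\subset D\subset X$ and mesh ratio at most $\gamma$. The same property results if $S_Dg$ is replaced by $\mu_D$, so it does not depend on the choice of origin.

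**Lemma 2.3.** *If $f$ is not $\infty$-stable, every countable dense subset of $X$ can be enumerated so that the predictors diverge. If $f$ is not $\gamma$-stable for some finite $\gamma$, the predictors diverge for some quasi-uniform design.*

**Proof.** Fix a countable dense set. Inductively choose finite sets $D_1\subset D_2\subset\cdots$ of mesh ratio at most $\gamma$ such that $D_j$ contains the first $j$ points of that set and
$$\big|\{|S_{D_j}g|\le j+1\}\big|<2^{-j}.$$
By the Borel–Cantelli lemma, $|S_{D_j}g|\to\infty$ almost everywhere. If $\gamma=\infty$, we may at each stage move the new points into the dense set while changing $S_{D_j}g$ by less than $1$ on $X$. This gives the first claim.

If $\gamma<\infty$, add the points of $D_{j+1}\setminus D_j$ one at a time, always choosing one farthest from the current set. Let $D$ be an intermediate set whose last point was added at distance $\eta$. These distances are non-increasing, so $q(D)\ge\min\{q(D_j),\eta\}$. Moreover,
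$$h(D)\le\gamma q(D_j),\qquad h(D)\le\eta+h(D_{j+1})\le(1+\gamma)\eta .$$
Thus the mesh ratio of $D$ is at most $1+\gamma$. $\square$

### 2.3 Designs concentrated near a line

**Lemma 2.4.** *Suppose that $f$ is $\gamma$-stable for every finite $\gamma$, and that $(\mathrm A_b)$ holds for some $0\le b<1/2$. Then $(\mathrm A_{b'})$ holds whenever $0<b'<1/(4(1-b))$.*

**Proof.** Fix a ball $B$ of radius $\varrho$ whose concentric double lies in $X$. By a *chord* we mean the intersection of $X$ with a line that meets $B$. Every chord has length at least $2\varrho$.

Let $C_0$ be a large constant depending only on $X$, let $\varepsilon>0$ be small, and take $D_0,M,\kappa$ from (2.4) with $\gamma=C_0/\varepsilon$. Let $\Sigma$ be a chord whose line has distance at least $\delta>0$ from $D_0$. The integer $k$ will be large. We write $U\preceq V$ if $U\le C^kV$, where $C$ may depend on $\varepsilon,\delta,D_0,M,\kappa$ and $g$, but not on $k$, on $\Sigma$, or on the point $x$ below.

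*Step 1: the designs.* Put $t=1/\sqrt{k!}$, $n=\lceil\varepsilon k\rceil$ and $m=\lceil C_0\varepsilon k\rceil\le k$. Choose $z\in X$ at distance at least $\varrho$ from the line of $\Sigma$. The segment $\Sigma'=(1-t)\Sigma+tz$ lies in $X$, on a line $L$ parallel to $\Sigma$ at distance at least $\varrho t$.

Let $Z$ consist of $k+1$ equally spaced points of $\Sigma'$, including its endpoints. Let $Y\supset D_0$ be a maximal $1/n$-separated subset of $\{x\in X:\operatorname{dist}(x,L)\ge2/n\}$. Put
$$D=Y\cup Z,\qquad U_k=\{x\in\Sigma:\operatorname{dist}(x,Z)\ge|\Sigma|/(20k)\}.$$
Then $|U_k|\ge\frac45|\Sigma|$, and the gaps of $U_k$ have length $O(1/k)$.

Every point of $X$ is within $O(1/n)$ of a ball of radius $4/n$ contained in $X$. Since $d\ge2$, this gives $h(Y)=O(1/n)$ with a constant depending only on $X$. Hence, for $x\in U_k$, both $D$ and $D\cup\{x\}$ have mesh ratio at most $C_0/\varepsilon$.

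*Step 2: norms.* Start from $p_k$ in (2.2). Add the univariate Lagrange interpolant of $g-p_k$ on $Z$, regarded as a polynomial in the coordinate along $L$. The Lagrange basis polynomials are $\preceq1$ on $X$. Then correct the value at each point of $Y$ by a multiple of $\ell\psi$, where $\ell$ is affine and vanishes on $L$, and $\psi$ is a Lagrange polynomial for $Y$ from Lemma 2.2(a).

The total correction has degree at most $k$ and is $\preceq k^{-bk}$ on $X$. By (2.3) and Lemma 2.1(a),
$$\|S_Dg\|\preceq k^{(1/2-b)k}. \tag{2.5}$$
Lemmas 2.2(a) and 2.1(a) also give $\|S_{D\cup\{x\}}g\|\le k^{O(k)}$. Now use (2.4) and Lemma 2.1(c), with degree a large multiple of $k$, to obtain
$$\|S_Dg\|_X+\|S_{D\cup\{x\}}g\|_X\preceq1. \tag{2.6}$$

*Step 3: the effect of one more point.* Let $x\in U_k$ and $v=R_D(\cdot,x)/P_D(x)$, so that $\|v\|=1$. By (2.1),
$$S_{D\cup\{x\}}g-S_Dg=\frac{g(x)-S_Dg(x)}{P_D(x)}\,v. \tag{2.7}$$
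The function $v$ has $k+1$ zeros on $\Sigma'$. The Lagrange remainder formula and Lemma 2.1(b) give $\|v\|_{\Sigma'}\preceq t$. Its gradient is bounded and $x$ is within $O(t)$ of $\Sigma'$, so $P_D(x)=v(x)\preceq t$.

Let $\phi=\ell\psi\in\mathcal P_m$. Here $\ell$ is affine, has a unit gradient, vanishes on $L$ and satisfies $\ell(x)\ge\varrho t$. The polynomial $\psi$ comes from Lemma 2.2(a), vanishes on $Y$ and equals $1$ at $x$. Since $\phi$ vanishes on $D$, we have $\langle v,\phi\rangle=\phi(x)/P_D(x)$. Lemma 2.1(a) and (c) now give
$$1\preceq\langle v,\phi\rangle\le\|T_mv\|\,\|\phi\|\preceq m!\,\|T_{3m}v\|_X\preceq m!\,\|v\|_X+\frac{m!}{\sqrt{(3m)!}} .$$
The last term tends to zero faster than any exponential in $k$. Therefore $1\preceq m!\,\|v\|_X$, and (2.6) and (2.7) yield
$$|g(x)-S_Dg(x)|\preceq m!/\sqrt{k!}\preceq k^{-(1/2-C_0\varepsilon)k},\qquad x\in U_k .$$

*Step 4: approximation on the chord.* Let $r_k$ be the Taylor polynomial of $S_Dg$ of degree $\lceil2(1-b)k\rceil$. By (2.5) and Lemma 2.1(b), $\|S_Dg-r_k\|_X\preceq k^{-k/2}$. Thus
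$$\|g-r_k\|_{U_k}\preceq k^{-(1/2-C_0\varepsilon)k}.$$
The Remez inequality on $U_k\cap U_{k+1}$ gives the same bound for $\|r_{k+1}-r_k\|_\Sigma$. Hence $r_k$ converges uniformly on $\Sigma$. The limit is $g$, because $g$ is continuous and the gaps of $U_k$ shrink.

Choose $\varepsilon$ so that $(1/2-C_0\varepsilon)/(2(1-b))>b'$. Then the error of best approximation of $g$ on $\Sigma$ by polynomials of degree $j$ is at most $C^jj^{-b'j}$, uniformly over the chords considered. In particular, $g|_\Sigma$ extends to an entire function of one variable, whose $j$th Taylor coefficients at points of $\Sigma$ are at most $C^jj^{-b'j}$.

*Step 5: from chords to $X$.* Take an interior point $o$ of $B$ and a chord through $o$ whose line misses $D_0$. Step 4 applies uniformly to all nearby chords. Let $\Pi\subset B$ be a small parallelepiped around $o$ whose edges have $d$ independent nearby directions.

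A tensor Chebyshev coefficient of $g$ on $\Pi$ with largest index $j+1$ is at most $2^dC^jj^{-b'j}$. Hence $g$ agrees on $\Pi$ with an entire function $G$. Every point of $X\setminus D_0$ lies on a chord that meets the interior of $\Pi$ and whose line misses $D_0$. Since $g$ is analytic on this chord, $g=G$ on $X\setminus D_0$, and by continuity on $X$.

Finally, the $j$th homogeneous term of the expansion of $G$ at $o$ is bounded by $C^jj^{-b'j}$ on a fixed truncated open cone. By the Remez inequality, such a bound holds on $X$. This gives $(\mathrm A_{b'})$. $\square$

**Corollary 2.1.** *If $f$ is $\gamma$-stable for every finite $\gamma$, then $f$ is the restriction of an entire function of order at most two.*

**Proof.** Let $b^*$ be the supremum of the $b\le1/2$ for which $(\mathrm A_b)$ holds. Lemma 2.4 gives $4b^*(1-b^*)\ge1$, so $b^*=1/2$. $\square$

### 2.4 Coalescing designs

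In Sections 2.4–2.6 we assume that $f$ is $\infty$-stable. By Corollary 2.1, $g$ is entire. We may take $D_0\neq\emptyset$, and we place the origin so that no coordinate of a point of $D_0$ vanishes.

Write $x=(s,y)$ with $s\in\mathbb R$ and $y=(y_1,\dots,y_{d-1})$. Correspondingly, write $\alpha=(a,\beta)$ and $e_\alpha=e_a(s)e_\beta(y)$.

Call a continuous function $u$ *moderate* if $|\{x\in X:|u(x)|\le M\}|\ge\kappa|X|$. Uniform limits of moderate functions are moderate.

Call a pair $(u,R)$ *attainable* if it is a limit of pairs $(S_Dg,R_D)$, uniformly on $X$ and $X\times X$. Limits of attainable pairs are attainable. If $(u,R)$ is attainable and $R(D_0,D_0)$ is non-singular, then (2.1) and (2.4) show that
$$u^+=u+R(\cdot,D_0)R(D_0,D_0)^{-1}(g-u)(D_0)\quad\text{is moderate.} \tag{2.8}$$

Let $V$ be a finite-dimensional space of polynomials, $\pi_V$ the orthogonal projection onto $V$, and $R_V$ the kernel of $V^\perp\subset\mathcal F$. The projection involves only finitely many Taylor coefficients, so $\pi_Vg$ is defined.

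Suppose that finite sets $D_\tau$ shrink to the origin as $\tau\to0$. Suppose also that a basis of the span of the evaluations on $D_\tau$ converges to a basis of $\{\langle\cdot,v\rangle:v\in V\}$, both at $g$ and uniformly on the unit ball of $\mathcal F$. Then $(\pi_Vg,R_V)$ is attainable, because the Gram matrices converge to a non-singular limit. In our applications the bases consist of divided differences, so both kinds of convergence follow from bounds on derivatives.

We write $u\otimes u$ for the kernel $u(x)u(x')$.

**Lemma 2.5.** *Fix an integer $J$ and a multi-index $\nu$. Let $\Gamma$ be a set of multi-indices $(a,\beta)$ with $\beta_1\le J$. Let $\psi\in\mathcal F$ have its coefficients supported in $\Gamma$, with $\|\psi\|\le1$ and $\psi_\nu\ge1/2$. If*
$$\Big(\sum_{\alpha\in\Gamma}g_\alpha e_\alpha+t\psi,\ \ \sum_{\alpha\notin\Gamma}e_\alpha\otimes e_\alpha+\psi\otimes\psi\Big)$$
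*is attainable, then $|t|\le C$, where $C$ does not depend on $\Gamma$ or $\psi$.*

**Proof.** Put $R_0=\sum_{\alpha\notin\Gamma}e_\alpha\otimes e_\alpha$, $G=R_0(D_0,D_0)$ and $z=\psi(D_0)$. Polynomials divisible by $y_1^{J+1}$ take arbitrary values on $D_0$, so $G^{-1}$ is uniformly bounded. Also $\sum|g_\alpha|\,\|e_\alpha\|_X<\infty$. By the Sherman–Morrison formula, $u^+=u_0+t\chi$ with $\|u_0\|_X\le C$ and
$$\chi=\frac{\psi-R_0(\cdot,D_0)G^{-1}z}{1+z^\top G^{-1}z},\qquad\|\chi\|\le C,\qquad\chi_\nu\ge1/C .$$
By (2.8), $|t\chi|\le C$ on a set of measure at least $\kappa|X|$. Lemma 2.1(a) and (c) give $1\le C^k(|t|^{-1}+1/\sqrt{k!})$ for all $k>|\nu|$. Fixing a large $k$ bounds $|t|$. $\square$

**Lemma 2.6.** *For every $\beta$, the sequence $(g_{a,\beta})_{a\ge0}$ is bounded.*

**Proof.** Let $\alpha^*=(a,\beta)$ with $a\ge2$, and let $\nu$ be the multi-index of $y_1^{\beta_1+1}$. Take the grid $\{\tau\alpha:\alpha\le\alpha^*\}$. Move its corner $\tau\alpha^*$ in the direction $y_1$ by $\eta=c\tau^{|\alpha^*|-\beta_1}=o(\tau)$, to a point $z$.

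The unmoved points determine the tensor divided differences $F[\alpha]$ of a smooth function $F$ for $\alpha\le\alpha^*$, $\alpha\ne\alpha^*$. As $\tau\to0$ these converge to $F_\alpha/\sqrt{\alpha!}$.

Expand $F(z)$ by the tensor Newton formula, with the $y_1$-coordinate of $z$ as an additional last node. The expansion is exact. Apart from multiples of the differences just mentioned, it consists of the term with index $\alpha^*$ and the terms whose $y_1$-index is $\beta_1+1$. Their sum is
$$\tau^{|\alpha^*|}\big(\alpha^*!\,F[\alpha^*]+c\,\beta_1!\,F[\nu]+o(1)\big).$$
Indeed, a term with $y_1$-index $\beta_1+1$ has the factor $\eta\,\beta_1!\,\tau^{\beta_1}(1+o(1))$, and each of its other non-zero indices contributes at least one further factor $\tau$.

For a suitable $c>0$ the last limiting functional is therefore proportional to $F_{\alpha^*}+F_\nu$. So $(\pi_Vg,R_V)$ is attainable, where $V$ is spanned by $e_{\alpha^*}+e_\nu$ and the $e_\alpha$ with $\alpha\le\alpha^*$, $\alpha\neq\alpha^*$. This pair has the form in Lemma 2.5, with
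$$\Gamma=\{\alpha\le\alpha^*\}\cup\{\nu\},\qquad\psi=\frac{e_\nu-e_{\alpha^*}}{\sqrt2},\qquad t=\frac{g_{\alpha^*}-g_\nu}{\sqrt2}.$$
The bound on $t$ does not depend on $a$. $\square$

### 2.5 Designs on a hypersurface

Fix $J\ge1$. For a power series $F$, let $[F]_J$ be the result of deleting all terms of degree greater than $J$ in $y$. Let $\mathcal Q\subset\mathcal F$ be the space of polynomials in $y$ of degree at most $J$, and write
$$[F]_J=\sum_{a\ge0}e_a(s)F^{(a)}(y),\qquad F^{(a)}\in\mathcal Q .$$
By Lemma 2.6 the sequence $g^{(a)}$ is bounded. Let $\xi\in\mathcal Q$ be one of its limit points.

For a polynomial $\theta$ with $\theta(s,0)=0$, define $\Theta:\mathcal Q\to\mathcal F$ by $\Theta p=[\theta p]_J$. Its range consists of polynomials, so $\Theta^*g$ is defined.

**Lemma 2.7.** *The following pair is attainable:*
$$\begin{aligned}u&=[g]_J-\Theta(I+\Theta^*\Theta)^{-1}(\Theta^*g+\xi),\\ R(\cdot,x)&=E_x-[E_x]_J+\Theta(I+\Theta^*\Theta)^{-1}\Theta^*E_x .\end{aligned} \tag{2.9}$$

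**Proof.** By continuity in $\theta$ we may assume $\partial_{y_1}\theta(0)\ne0$. Let $r$ be the degree of $\theta$ in $s$, let $m>r$, and put $\phi=\theta+e_m(s)$. Let $\mathcal I$ be the ideal of formal power series generated by $\phi$ and the monomials of degree $J+1$ in $y$. Let $V$ be the space of polynomials orthogonal to $\mathcal I$.

*Step 1: $(\pi_Vg,R_V)$ is attainable.* Near the origin, $\{\phi=0\}$ is an analytic graph over the variables $(s,y_2,\dots,y_{d-1})$. We can write $\phi=\sum_iy_i\theta_i+e_m(s)$ with $\theta_1(0)\ne0$. On the graph, $y_1,\dots,y_{d-1}$ therefore generate the same ideal as $s^m,y_2,\dots,y_{d-1}$. Thus a series belongs to $\mathcal I$ exactly when its restriction to the graph belongs to the monomial ideal $(s^m,y_2,\dots,y_{d-1})^{J+1}$.

The exponents outside this monomial ideal form a finite lower set $\Gamma$. Take the points of the graph above $\tau\Gamma$. Their divided differences converge to the Taylor coefficients of the restriction with indices in $\Gamma$. These functionals form a basis of the annihilator of $\mathcal I$, as required.

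*Step 2: a formula for $\pi_V$.* Let $\ell^\infty$ be the space of bounded sequences in $\mathcal Q$, identified with series as above. For $p=(p^{(a)})\in\ell^\infty$ put $\tilde p=\sum_a\binom{m+a}{a}^{-1/2}e_a(s)p^{(a)}$. Since $e_me_a=\binom{m+a}{a}^{1/2}e_{m+a}$, we have $[\phi\tilde p]_J=(W+W')p$, where
$$Wp=\Theta p^{(0)}+\sum_{a\ge0}e_{m+a}(s)p^{(a)},\qquad W'p=\Big[\theta\sum_{a\ge1}\tbinom{m+a}{a}^{-1/2}e_a(s)p^{(a)}\Big]_J .$$

The block matrix $W'$ has at most $r+1$ non-zero blocks in each row and each column. For $a\ge1$, the blocks in column $a$ have squared norm at most
$$C\binom{r+a}{a}\Big/\binom{m+a}{a}\le C\,\frac{r+1}{m+1}.$$
Hence $W'$ and its transpose have norm $O(m^{-1/2})$ on $\ell^\infty$. The operators $W$ and $W^*$ are bounded uniformly in $m$. Since $m>r$, the matrix $W^*W$ is block diagonal, with first block $I+\Theta^*\Theta$ and all other blocks equal to $I$.

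Consequently, for large $m$ and $[F]_J\in\ell^\infty$, the equation
$$(W+W')^*\big([F]_J-(W+W')p\big)=0$$
has a solution $p\in\ell^\infty$, bounded uniformly in $m$, with
$$p^{(0)}=(I+\Theta^*\Theta)^{-1}\big(\Theta^*F+F^{(m)}\big)+O(m^{-1/2}). \tag{2.10}$$

The series $v=[F]_J-(W+W')p$ is orthogonal to every polynomial in $\mathcal I$. Now $\theta^{J+1}\in\mathcal I$, and therefore $s^{m(J+1)}\in\mathcal I$. It follows that $v$ is a polynomial, so $v\in V$. As $F-v\in\mathcal I$, we conclude that $v=\pi_VF$.

*Step 3: the limit $m\to\infty$.* Since $\sum_a\|e_a(s)\|_X<\infty$, both $W'p$ and $\sum_ae_{m+a}p^{(a)}$ tend to zero uniformly on $X$. Let $m\to\infty$ along a subsequence with $g^{(m)}\to\xi$. Apply (2.10) to $F=g$ and to $F=E_x$. In the latter case the estimates are uniform in $x\in X$, and $E_x^{(m)}\to0$. The limit of $(\pi_Vg,R_V)$ is (2.9). $\square$

**Lemma 2.8.** *For every $\beta\ne0$ we have $\sum_ag_{a,\beta}^2<\infty$.*

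**Proof.** Take $J=|\beta|$ and
$$\theta=e_\beta(y)\Big(1+\sum_{a=1}^nc_ae_a(s)\Big),\qquad\sum_{a=1}^nc_a^2=1 .$$
Then $\Theta p=p(0)\theta$ and $\|\theta\|^2=2$. The pair (2.9) has the form in Lemma 2.5, where $\Gamma$ is the set of indices of degree at most $J$ in $y$, $\nu=(0,\beta)$, and
$$\psi=\theta/\sqrt3,\qquad t=-\big(\langle g,\theta\rangle+\xi(0)\big)/\sqrt3 .$$
Hence $\sum_{a=1}^nc_ag_{a,\beta}$ is bounded uniformly in $n$ and in the unit vector $(c_a)$. $\square$

### 2.6 Relating stability to membership of the RKHS

Put $g^0(s)=g(s,0)$ and $\tilde g=g-g^0$. Let $\mathcal F^\circ$ be the subspace of $\mathcal F$ of functions vanishing on $\{y=0\}$, and $\mathcal F_y$ the subspace of functions depending only on $y$.

**Lemma 2.9.** *We have $\tilde g\in\mathcal F$.*

**Proof.** Suppose that $\tilde g\notin\mathcal F$. By Lemma 2.8 we can choose distinct integers $m_{ji}$, for $j\ge1$ and $1\le i\le d-1$, such that
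$$\sum_{1\le|\beta|\le2j}g_{m_{ji},\beta}^2\le16^{-j}. \tag{2.11}$$
Put
$$w=w_0+\sum_{j\ge1}\sum_{i=1}^{d-1}\frac1j\,e_{m_{ji}}(s)\,e_j(y_i)\in\mathcal F^\circ,$$
where $w_0\in\mathcal F^\circ$ is any polynomial for which $w=\tilde g$ on $D_0$. Such polynomials exist because $y_1\ne0$ on $D_0$. Let $\theta=\tilde g-w$. Then $\theta\notin\mathcal F$, but $[\theta]_J\in\mathcal F^\circ$ for every $J$, by Lemma 2.8.

*Step 1: if $p\in\mathcal F_y$ and $\theta p\in\mathcal F$, then $p=0$.* Suppose that $p$ is not constant. Choose $\beta$ and $i$ with $p_\beta\ne0$ and $\beta_i\ge1$. Put $k=|\beta|$, and let $p_{(k)}$ be the homogeneous part of $p$ of degree $k$.

For large $j$, consider the coefficient of $e_{m_{ji}}(s)$ in $\theta p$, and take its homogeneous part of degree $j+k\le2j$ in $y$. The polynomial $w_0$ does not contribute. The rest of $w$ contributes $-j^{-1}e_j(y_i)p_{(k)}$, whose squared norm is at least
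$$j^{-2}\binom{j+\beta_i}{j}p_\beta^2\ge\frac{p_\beta^2}{j}.$$

Homogeneous polynomials of degrees $l$ and $l'$ satisfy $\|PQ\|^2\le\binom{l+l'}{l}\|P\|^2\|Q\|^2$, by the Cauchy–Schwarz inequality and Vandermonde's identity. By (2.11), the contribution of $\tilde g$ therefore has norm at most $2^j4^{-j}\|p\|$. Summing over $j$ gives $\|\theta p\|^2=\infty$, a contradiction. Hence $p$ is constant, and $p=0$ because $\theta\notin\mathcal F$.

*Step 2: $g^0+w$ is moderate.* Let $\xi\in\mathbb R$ be a limit point of $(g_{a,0})$. By Lemma 2.8, the constant $\xi$ is a limit point of $(g^{(a)})$ for every $J$. In (2.9) we have $\Theta^*g=\Theta^*[\tilde g]_J$ and $[\tilde g]_J\in\mathcal F$. Approximating $[\theta]_J$ by polynomials in $\mathcal F^\circ$ shows that (2.9) is attainable for the present $\theta$.

Consider the problem of minimising $\|v\|^2+\|p-\xi\|^2$ over $(v,p)\in\mathcal F^\circ\times\mathcal F_y$ subject to
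$$[v+\theta p]_J=[\tilde g]_J . \tag{2.12}$$
Its solution has $g^0+v=u$, with $u$ as in (2.9). The kernel $R$ in (2.9) is the Gram kernel of the functionals $(v,p)\mapsto v(x)$ on the subspace $\{[v+\theta p]_J=0\}$. The matrix $R(D_0,D_0)$ is non-singular, as in the proof of Lemma 2.5.

It follows that $u^+=g^0+v_J$, where $(v_J,p_J)$ solves the same problem under (2.12) and the additional constraint $v=\tilde g$ on $D_0$. By (2.8), $g^0+v_J$ is moderate.

The feasible sets of these problems are closed affine subspaces that decrease with $J$, and all of them contain $(w,1)$. A point $(v,p)$ in their intersection satisfies $\theta(p-1)=w-v\in\mathcal F$. By Step 1 it equals $(w,1)$. Projections of a fixed vector onto decreasing closed affine subspaces converge in norm to its projection onto their intersection, when this is non-empty. Thus $v_J\to w$ in $\mathcal F$, and $g^0+w$ is moderate.

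*Step 3: a contradiction.* Let $\omega\in\mathcal F^\circ$ be a non-zero polynomial vanishing on $D_0$. We may replace $w_0$ by $w_0+t\omega$, so $g^0+w+t\omega$ is moderate for every real $t$. This is impossible, since $\omega\ne0$ almost everywhere. $\square$

### 2.7 Proofs of Theorems 1.1 and 1.2

*Proof of Theorem 1.1.* Suppose that $f$ is $\infty$-stable. By Lemma 2.9, $\sum_a\sum_{\beta\ne0}g_{a,\beta}^2<\infty$. The same lemma, with the roles of $s$ and $y_1$ exchanged, gives $\sum_{a\ge1}g_{a,0}^2<\infty$. Hence $g\in\mathcal F$, that is, $f\in H(K)$.

Thus a function outside $H(K)$ is not $\infty$-stable, and Lemma 2.3 provides the required enumeration. For $f\in H(K)$, convergence follows from $|g-S_Dg|\le\|g\|P_D$ and Lemma 2.2(b). $\square$

*Proof of Theorem 1.2.* Part (b) follows from Corollary 2.1 and Lemma 2.3.

For (a), let $D=X_N$ and $n=\lceil1/q(D)\rceil$. By quasi-uniformity, both $n$ and $1/h(D)$ are of order $N^{1/d}$. Lemma 2.2(b) gives $\|P_D\|_X\le n^{-c'n}$, where $c'>0$ depends only on $X$ and the bound on the mesh ratios.

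Let $k=\lceil Cn\rceil$ with $C$ from Lemma 2.2(a), and let $b<1/2$. Add to $p_k$ in (2.2) the interpolant of $g-p_k$ given by Lemma 2.2(a). We obtain $v\in\mathcal P_k$ with $v=g$ on $D$ and, by (2.3) and Lemma 2.1(a),
$$\|g-v\|_X\le C^kk^{-bk},\qquad\|v\|\le C^kk^{(1/2-b)k}.$$
Since $S_Dg=S_Dv$,
$$\|g-S_Dg\|_X\le C^kk^{-bk}+C^kk^{(1/2-b)k}n^{-c'n}.$$
Choosing $b$ sufficiently close to $1/2$ proves the claim. $\square$

## 3 Extensions and further discussion

### 3.1 Kernels with exponential spectral tails

The following argument is a differentiated form of the conjugation method of Combes and Thomas (1973).

*Proof of Theorem 1.3.* Fix $x\in X$ and write $\mu_N(x)=\sum_jw_jf(x_j)$, where the $w_j$ are the kriging weights. Put
$$F(t)=1-\sum_{j=1}^Nw_je^{i(x_j-x)\cdot t},\qquad V=\operatorname{span}\{e^{i(x_j-x)\cdot t}:j\le N\}.$$
In $L_2(\varphi\,dt)$, whose norm we denote by $\|\cdot\|_\varphi$, we have $F\perp V$ and $\|F\|_\varphi^2=C_N(x,x)$.

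The space $V$ is invariant under differentiation, and $\partial^\alpha F\in V$ for $\alpha\ne0$. Integration by parts, which is justified by (1.1), gives
$$\int\partial^\alpha(F\varphi)\,\overline{\partial^\alpha F}\,dt=(-1)^{|\alpha|}\int F\,\overline{\partial^{2\alpha}F}\,\varphi\,dt=0,\qquad\alpha\ne0 .$$
By the Leibniz rule, (1.1) and the Cauchy–Schwarz inequality,
$$\|\partial^\alpha F\|_\varphi\le\sum_{\beta\le\alpha,\ \beta\ne\alpha}\binom\alpha\beta C_{\alpha-\beta}\|\partial^\beta F\|_\varphi .$$
By induction, $\|\partial^\alpha F\|_\varphi\le C'_\alpha\|F\|_\varphi$, with constants independent of $x$ and of the design.

Since $\varphi$ is bounded below on the unit ball, the Sobolev embedding theorem gives $|\partial^\alpha F(0)|\le C''_\alpha\sqrt{C_N(x,x)}$. Finally, Taylor's formula for the polynomial $f$ at $x$ yields the finite sum
$$f(x)-\mu_N(x)=\sum_\alpha\frac{\partial^\alpha f(x)}{\alpha!}\,(-i)^{|\alpha|}\,\partial^\alpha F(0),$$
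and the claim follows. $\square$

### 3.2 Polynomials, sample paths and the problem of Vazquez and Bect

*Proof of Corollary 1.1.* A non-zero polynomial is entire of order zero and does not belong to $H(K)$. For $\lambda=1/2$, the Gaussian process can be represented as $e^{-|x|^2/2}\sum\xi_\alpha e_\alpha(x)$ with independent standard normal $\xi_\alpha$. Almost surely, $\sum\xi_\alpha^2=\infty$ and $|\xi_\alpha|\le1+|\alpha|$ for all but finitely many $\alpha$. The path therefore lies outside $H(K)$ and is entire of order at most two. Both statements now follow from Theorems 1.1 and 1.2. $\square$

Let $d\ge2$, and let $f$ be a continuous function on $\mathbb R^d$ in the class $\mathcal G$ of Section 1.2. For a design dense in a cube, the kriging variance tends to zero on that cube. By Theorem 1.1, $f$ agrees on every cube with an element of the RKHS on $\mathbb R^d$. These elements coincide by analyticity. Hence
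$$\mathcal G\cap C(\mathbb R^d)=H(K).$$

In particular, almost no sample path belongs to $\mathcal G$. Theorem 1 of Vazquez and Bect (2010) must therefore be read for a fixed design, which is what its martingale proof establishes. The exceptional null set cannot be chosen independently of the design.

### 3.3 Scope of the results

The divergent designs depend on $f$ and require very precise placement of the points. In Section 2.3, for example, the decisive displacement has size $1/\sqrt{k!}$. Theorems 1.1 and 1.2 thus describe exactly what density and quasi-uniformity can guarantee. They do not assert that divergence is typical.

The theorems concern a fixed $\lambda$ and exact interpolation. Estimation of a multiplicative variance parameter is covered, since it does not change $\mu_N$. Estimation of $\lambda$ and the use of a nugget are not covered. Theorem 1.3 suggests that the property in Theorem 1.1 is tied to super-exponential decay of the spectral density, but we have proved this property only for the Gaussian kernel.

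## References

- Brudnyi, Yu. A. and Ganzburg, M. I. (1973). On an extremal problem for polynomials in $n$ variables. *Math. USSR Izv.* 7.
- Combes, J. M. and Thomas, L. (1973). Asymptotic behaviour of eigenfunctions for multiparticle Schrödinger operators. *Comm. Math. Phys.* 34.
- de Boor, C. and Ron, A. (1990). On multivariate polynomial interpolation. *Constr. Approx.* 6.
- Dette, H. and Zhigljavsky, A. (2021). Reproducing kernel Hilbert spaces, polynomials and the classical moment problem. arXiv:2101.11968.
- Ehring, T., Vogel, M.-P. and Haasdonk, B. (2025). Escaping the native space of Sobolev kernels by interpolation. arXiv:2512.07262.
- Karvonen, T. (2021). Bumps and polynomials in RKHSs of translation-invariant kernels. arXiv:2102.10628, revised version.
- Karvonen, T. and Oates, C. J. (2026). Why not to use the Gaussian kernel. arXiv:2608.26974.
- Madych, W. R. and Nelson, S. A. (1992). Bounds on multivariate polynomials and exponential error estimates for multiquadric interpolation. *J. Approx. Theory* 70.
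- Minh, H. Q. (2010). Some properties of Gaussian reproducing kernel Hilbert spaces and their implications for function approximation and learning theory. *Constr. Approx.* 32.
- Narcowich, F. J., Ward, J. D. and Wendland, H. (2006). Sobolev error estimates and a Bernstein inequality for scattered data interpolation via radial basis functions. *Constr. Approx.* 24.
- Newman, D. J. and Shapiro, H. S. (1966). Certain Hilbert spaces of entire functions. *Bull. Amer. Math. Soc.* 72.
- Platte, R. B. (2011). How fast do radial basis function interpolants of analytic functions converge? *IMA J. Numer. Anal.* 31.
- Platte, R. B. and Driscoll, T. A. (2005). Polynomials and potential theory for Gaussian radial basis function interpolation. *SIAM J. Numer. Anal.* 43.
- Schaback, R. (2005). Multivariate interpolation by polynomials and radial basis functions. *Constr. Approx.* 21.
- Vazquez, E. and Bect, J. (2010). Pointwise consistency of the kriging predictor with known mean and covariance functions. In *mODa 9*. arXiv:0912.1479.
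- Yarotsky, D. (2013). Univariate interpolation by exponential functions and Gaussian RBFs for generic sets of nodes. *J. Approx. Theory* 166. arXiv:1205.5961.
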